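# Detection of Latent Structure in Random Graphs: A Codegree Criterion and Optimal Tests for Every Symmetric Norm

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a criterion for a latent space graph, with arbitrary latent space and connection function, to converge to $\mathsf G(n,p)$ in total variation. Suppose that $np\ge n^{\Omega(1)}$ and that the normalized codegree of two random latent points has subexponential moments at scale $1/(n\,\mathrm{polylog}\,n)$. For $p<1/\log n$, suppose also that the model has no dense spots. We prove that convergence holds if and only if four signed subgraph counts are negligible: the edge, the wedge, the triangle and the bowtie. The scale $1/n$ is optimal up to logarithms, whereas the general bound of Liu and Rácz requires scale $n^{-3/2}$.

We apply the criterion to random geometric graphs on the $d$-dimensional torus. For every symmetric norm, the better of the signed triangle and signed 4-cycle tests is optimal among all tests, up to logarithmic factors. For $L_q$ distance, with any $q=q(n)\in[1,\infty]$, the detection threshold is $d=\tilde\Theta(\max\{(np/q)^3,(np)^2/q,np\})$.

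## 1 Introduction

Random geometric graphs, block models and random algebraic graphs are all generated from hidden features of their vertices. They are instances of the following construction.

**Definition 1.1 (Latent Space Graph).** Let $(\Omega,\mu)$ be a probability space and let $W:\Omega^2\to[0,1]$ be symmetric and measurable. To sample $G\sim\mathsf G(n,W)$, draw $x_1,\dots,x_n$ independently from $\mu$, and then include each edge $ij$ independently with probability $W(x_i,x_j)$. Both $\Omega$ and $W$ may depend on $n$.

The most basic task is to decide whether a graph has any latent structure, that is, to test
$$H_0:G\sim\mathsf G(n,p)\qquad\text{versus}\qquad H_1:G\sim\mathsf G(n,W).\tag{1}$$
We write $\mathsf{TV}$ for the total variation distance between these laws and $\mathsf{KL}$ for the divergence of the second from the first. There are two questions.

1. *Statistical:* when does $\mathsf{TV}$ tend to zero?
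2. *Computational:* when it does not, which efficient test succeeds?

The answers are best understood on the sphere $\mathbb S^{d-1}$. For hard thresholds, signed triangles detect geometry when $d\ll(np\log(1/p))^3$ [BDER16, LMSY22]. A matching lower bound was proved for constant $p$ in [BDER16] and recently, following [DMS+26a, HMS26], for all polynomial average degrees [DMS+26b]. Mao, Wu and Xu [MWX26] treated smooth kernels and conjectured that triangles determine the threshold in general. Luo [Luo26] gave counterexamples, and Huang and Li [HL26] showed that triangles and 4-cycles together suffice for two classes of fixed kernels. These lower bounds rely on the structure of the sphere.

Less is known in other geometries.

**Definition 1.2 (Symmetric Norm Model on $\mathbb T^d$).** Identify $\mathbb T^d=\mathbb R^d/2\mathbb Z^d$ with $[-1,1)^d$, equipped with the uniform probability measure. A norm is *symmetric* if it is invariant under permutations and sign changes of the coordinates. Its random geometric graph has $W(x,y)=\mathbf 1[\|x-y\|\le\tau]$, where $x-y$ is reduced to $[-1,1)^d$ and $\tau$ gives edge density $p$.

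Bangachev and Bresler [BB24] studied the $L_q$ norms. For $q=\infty$, they showed that signed 4-cycles succeed when $d=\tilde o(np)$, beat triangles, and are optimal among low-degree tests. Their statistical lower bound needs $d=\tilde\omega(\max(n^{3/2}p,n))$. For general $q$ and $p=1/2$, they proved indistinguishability when $d\min(q,d)=\tilde\omega(n^3)$ and conjectured the ranges of the two cycle tests. For fixed $q$, Baguley, Göbel, Pappik and Schiller [BGPS25] proved that triangles succeed when $d=o((np)^3)$ and that all tests fail when $d=\tilde\omega(\max(n^3p^2,n))$.

The paper [BB24] ends by asking which tests besides 3- and 4-cycles can be optimal, and whether the $L_q$ models have a statistical-computational gap. We address both questions through a theorem that makes no geometric assumption.

### 1.1 Main Result for General Latent Spaces

Throughout, $\eta\in(0,1]$ is fixed, $\ell=\log n$, and
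$$n^{-1+\eta}\le p\le1/2.\tag{A}$$
Define the standardized kernel, the normalized codegree, and the signed density of a graph $H$ by
$$\kappa=\frac{W-p}{\sqrt{p(1-p)}},\qquad\gamma(x,y)=\int\kappa(x,z)\kappa(z,y)\,d\mu(z),\qquad\Phi(H)=\mathbf E\prod_{ij\in E(H)}\kappa(x_i,x_j).$$
With $K=10^4/\eta$, our hypotheses are the following.

* **(H1) Codegrees.** $\|\gamma\|_{L^k(\mu^2)}\le k/(n\ell^K)$ for all integers $2\le k\le np\ell^2$.
* **(H2) No dense spots.** $\iint f(x)W(x,y)g(y)\le p\ell\int f\int g$ for all $f,g:\Omega\to[0,1]$ with $\int f,\int g\ge e^{-\ell^8}$.

The second is an upper regularity condition of the kind used for sparse graph limits [BCCZ19]. It holds automatically if $p\ge1/\log n$.

The *wedge* is the path with two edges, and the *bowtie* consists of two triangles sharing one vertex. Put
$$\Delta=\max\big\{n^2\Phi(\text{edge})^2,\ n^3\Phi(\text{wedge})^2,\ n^3\Phi(\text{triangle})^2,\ n^5\Phi(\text{bowtie})^2\big\}.$$

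**Theorem 1.3 (Codegree Criterion).** *Assume (A), (H1) and (H2). For large $n$,*
$$\frac{\Delta}{\Delta+C}\ \le\ \mathsf{TV}\ \le\ C\sqrt{\Delta+1/\log n},$$
*where $C$ depends only on $\eta$. In particular, $\mathsf{TV}\to0$ if and only if $\Delta\to0$. If $\Delta\to\infty$, one of the four signed counts solves (1) with high probability.*

For comparison, the general bound of Liu and Rácz [LR23], on which the statistical lower bounds of [BB24] rest, is $\mathsf{KL}\le\sum_{m<n}\log\mathbf E(1+\gamma)^m$. Its right side tends to zero only if $\|\gamma\|_2=o(n^{-3/2})$. Theorem 1.3 takes the same kind of input and works up to scale $n^{-1}$.

Since $\mathbf E\gamma^k=\Phi(K_{2,k})$, the theorem is a total variation counterpart of the Chung–Graham–Wilson theorem [CGW89]: a short list of subgraph statistics controls every test. A counterpart for constant-degree tests was developed for several classes of block models in [BB25].

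**Example 1.4.** Three features of the theorem are necessary.

1. *The scale $1/n$.* In translation-invariant models, signed 4-cycles succeed once $n\|\gamma\|_2\to\infty$ (Lemma 5.1).
2. *Moments of high order.* Let $p=1/2$ and let $W$ be a nondegenerate alternating form on $\mathbb F_2^D$, where $D=2\lfloor n/4\rfloor$. Then $\gamma=\mathbf 1[x=y]$, the inequality in (H1) holds for $k\le cn/\ell$, and $\Delta$ is exponentially small. Yet the adjacency matrix has rank at most $n/2$ over $\mathbb F_2$.
3. *The bowtie.* Let $\kappa_0$ be the kernel of the $L_2$ model with $p=1/2$ and $d=\lceil n^{9/4}\rceil$. On $\{\pm1\}\times\mathbb T^d$, take $\kappa=\frac{\epsilon+\epsilon'}2\kappa_0(x,y)$. The edge, wedge and triangle densities vanish. By Lemma 5.4 and Proposition 6.1, (H1) holds and $n^5\Phi(\text{bowtie})^2=\tilde\Theta(n^{1/2})$.

The proof starts from the vertex-by-vertex expansion of $\mathsf{KL}$ in posterior means [MWX26], which builds on [BBN20, LMSY22]. It then removes vertices one at a time using Bayes' rule. The closest earlier argument is [DMS+26b], where such a cavity step and a truncation of vertex degrees give a recursion for spherical harmonics of bounded degree.

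We use no harmonic analysis in this step. Our recursion explores connected graphs on up to about $\log n/\log\log n$ vertices. The main new estimate (Lemma 3.4) gains a factor $o(1/n)$ for each newly discovered vertex, after summing over all ways of attaching it.

### 1.2 Main Results for Geometry on the Torus

Write $\Phi_3=\Phi(C_3)$ and $\Phi_4=\Phi(C_4)=\|\gamma\|_2^2$.

**Theorem 1.5 (Optimal Tests for Symmetric Norms).** *Assume (A). There is $C=C(\eta)$ such that the following holds for any dimensions $d=d(n)$ and any sequence of symmetric norms.*

1. *If $n^3\Phi_3^2+n^2\Phi_4\to\infty$, the signed triangle count or the signed 4-cycle count solves (1) with high probability.*
2. *If $n^3\Phi_3^2\to0$ and $n^2\Phi_4\le(\log n)^{-C}$, then $\mathsf{TV}\to0$.*

Thus no symmetric norm has a statistical-computational gap beyond logarithmic factors. For $L_q$ norms we can evaluate the threshold.

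**Theorem 1.6 (The $L_q$ Phase Diagram).** *Assume (A), let $q=q(n)\in[1,\infty]$, and put*
$$d_*=\begin{cases}(np/q)^3&\text{if }q\le\sqrt{np},\\ (np)^2/q&\text{if }\sqrt{np}\le q\le np,\\ np&\text{if }q\ge np.\end{cases}$$
*There is $C=C(\eta)$ such that $\mathsf{TV}\to0$ if $d\ge d_*(\log n)^C$. If $d\le d_*(\log n)^{-C}$, the signed triangle count or the signed 4-cycle count solves (1) with high probability.*

At $p=1/2$, this confirms up to logarithms the combined detection region conjectured in [BB24, Appendix A], and shows that no test succeeds outside it.

## 2 Preliminaries and Notation

We take $n$ large. Constants, including those in $\lesssim$, depend at most on $\eta$. The notation $\tilde O,\tilde\Omega,\tilde\Theta$ hides powers of $\ell$. Integrals over latent points are taken with respect to $\mu$.

**Graph Notation.** We write $v(H)=|V(H)|$ and $\kappa_H=\prod_{ij\in E(H)}\kappa(x_i,x_j)$. The neighborhood of a vertex $b$ is $N(b)$, and $N[b]=N(b)\cup\{b\}$. A *block* is a maximal connected subgraph without a cut vertex.

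### 2.1 The Likelihood of One Row

Let $Q$ denote a product of $\mathrm{Bernoulli}(p)$ laws. With $\chi(a)=(a-p)/\sqrt{p(1-p)}$, the products $\chi_T(a)=\prod_{j\in T}\chi(a_j)$ are orthonormal under $Q$. Note that $|\chi|,|\kappa|\le p^{-1/2}$. Put
$$\kappa_T(z)=\prod_{j\in T}\kappa(z,x_j),\qquad\psi(x_T)=\int\kappa_T(z)\,dz.$$
Then
$$\mathbf E\,\psi(x_1,\dots,x_k)^2=\mathbf E\gamma^k.\tag{2}$$
Given $x_S$, the row $a\in\{0,1\}^S$ of a vertex at $z$ has the following density with respect to $Q$:
$$\Lambda_a(z)=\prod_{j\in S}\big(1+\chi(a_j)\kappa(z,x_j)\big)=\sum_{T\subseteq S}\chi_T(a)\kappa_T(z)\ \in[0,p^{-|S|}].$$
We write $L(a;x_S)=\int\Lambda_a(z)\,dz$.

### 2.2 Signed Subgraph Counts

Fix a connected graph $H$ on $v$ vertices. Its signed count $\mathsf{SC}_H$ is the sum of $\prod_e\chi(G_e)$ over the copies of $H$ in $K_n$. Under $H_0$, it has mean zero and variance $\Theta(n^v)$. Under $H_1$, its mean is $\Theta(n^v)\Phi(H)$. Let
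$$\omega(x_1,x_2)=\mathbf E[\chi(G_{12})^2\mid x_1,x_2]=(1-p)(1+\chi(1)\kappa)+p(1+\chi(0)\kappa),\tag{3}$$
so that $\kappa^2\le\omega\le1/p$. Two copies of $H$ sharing the vertex set $J$ are independent given $x_J$ and $G[J]$. By Cauchy–Schwarz, under $H_1$,
$$\mathbf{Var}\,\mathsf{SC}_H\lesssim\sum_{\emptyset\ne J\subseteq V(H)}n^{2v-|J|}\zeta_J,\qquad\zeta_J=\mathbf E\Big[\prod_{e\subseteq J}\omega_e\Big(\int\prod_{e\not\subseteq J}\kappa_e\,dx_{V(H)\setminus J}\Big)^2\Big].\tag{4}$$
Suppose that a statistic has variance at most $V$ under two laws and that its means differ by $D$. Applying Cauchy–Schwarz to an optimal coupling gives
$$\mathsf{TV}\ge D^2/(D^2+4V).\tag{5}$$

### 2.3 Parameters and Negligible Errors

Sections 3 and 4 and Appendix A assume (A), (H1) and (H2). We set
$$\theta=\ell^{9-K},\qquad\Gamma=\theta/n,\qquad M=\Big\lfloor\frac{\eta\ell}{100\log\ell}\Big\rfloor,\qquad s_0=\lceil\ell^3\rceil.$$
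Then $\ell^{100M}\le n^\eta$, $\theta^M\le n^{-49}$ and $\Gamma/p\le n^{-\eta}$. Hypothesis (H1) says that $\|\gamma\|_k\le k\Gamma/\ell^9$. Taking $k=\lceil\ell^8\rceil$ gives
$$\mathbf P[|\gamma|>\Gamma]\le e^{-\ell^8}.\tag{6}$$

We write $X\preceq Y$ if $\mathbf E(X-Y)_+\le e^{-\Omega(\ell^5)}$. This relation survives conditional expectations, sums of $e^{O(\ell^4)}$ terms, and multiplication by nonnegative variables bounded by $e^{O(\ell^4)}$. It holds whenever $|X|,|Y|\le e^{O(\ell^4)}$ and $\mathbf P[X>Y]\le e^{-\Omega(\ell^5)}$. Every variable to which we apply it is bounded by $e^{O(\ell^4)}$.

## 3 Signed Densities of Small Subgraphs

This section shows that four graphs dominate all small connected graphs.

**Proposition 3.1.** *If $\Delta\le1$, then*
$$\Sigma:=\sum_{\substack{H\subseteq K_n\text{ connected}\\2\le v(H)\le M}}4^{v(H)}\Phi(H)^2\ \lesssim\ \Delta+1/\ell.$$

### 3.1 Stars with Frozen Leaves

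**Lemma 3.2.** *Let $j\ge1$, $t\ge0$, $j+t\le\ell$ and $j'=\min(j,2)$. With probability at least $1-2e^{-\ell^5}$,*
$$\Psi_{j,t}:=\mathbf E[\psi(x_1,\dots,x_{j+t})^2\mid x_1,\dots,x_j]\le(8\ell^2p)^{j-j'}\,\Gamma^{t+j'}.$$

*Proof.* Let $r=\lceil\ell^5\rceil$. Expanding the power and integrating out the $x_i$ gives
$$\mathbf E\Psi_{j,t}^r=\mathbf E_{z_1,\dots,z_{2r}}\Big[\psi(z_1,\dots,z_{2r})^j\prod_{i\le r}\gamma(z_{2i-1},z_{2i})^t\Big].\tag{7}$$
Suppose that $0\le w\le1$ and $\int w\ge e^{-\ell^8}$. By (H2), the set of $z$ with $\int wW(z,\cdot)>p\ell\int w$ has measure less than $e^{-\ell^8}$. Apply this one factor at a time, noting that $e^{-\ell^8}\le p^{2r}$. For each $I\subseteq[2r]$, we obtain $\int\prod_{i\in I}W(z_i,x)\,dx\le(p\ell)^{|I|}$, except with probability $2re^{-\ell^8}$.

Now use $|\kappa|\le(W+p)\sqrt{2/p}$ and (6). Outside an event of probability $e^{-\ell^8/2}$, we have $|\psi(z_1,\dots,z_{2r})|\le(8\ell^2p)^r$, and every $\gamma$ in (7) is at most $\Gamma$ in absolute value. By (2), $\mathbf E|\psi(z_1,\dots,z_{2r})|^{j'}\le\|\gamma\|_{2r}^{rj'}\le(\Gamma/e)^{rj'}$. Hence
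$$\mathbf E\Psi_{j,t}^r\le e^{-r}\big[(8\ell^2p)^{j-j'}\Gamma^{t+j'}\big]^r+p^{-r(j+t)}e^{-\ell^8/2}.$$
The first term is at least $e^{-O(\ell^7)}$, so it exceeds the second. Markov's inequality finishes the proof. ∎

Taking $t=0$ gives $|\chi_J(a)\psi(x_J)|\le(3\ell)^{|J|}n^{-\eta/2}$ for nonempty $J$. Summing over $J\subseteq S$, we find that for $|S|\le2M$, with probability $1-e^{-\Omega(\ell^5)}$,
$$\max_aL(a;x_S)\le1+(1+3\ell)^{2M}n^{-\eta/2}\le2.\tag{8}$$
By (3), the integral $\int\prod_{j\in S}\omega(z,x_j)\,dz$ is a convex combination of the values $L(a;x_S)$. Integrating one vertex at a time, we get, for $v(H)\le M$,
$$\int\prod_{j\in S}\omega(z,x_j)\,dz\preceq2,\qquad\mathbf E\prod_{e\in E(H)}\omega_e\preceq2^{v(H)}.\tag{9}$$

### 3.2 Eliminating Vertices

**Lemma 3.3.** *Let $\{i\},S,R$ be disjoint, with $|S|\le2M$ and $|R|\le s_0$. If $|f(x_i,x_S)|\le e^{\ell^3}$, then*
$$\sum_{T\subseteq S}\mathbf E\Big[\Big(\int f(z,x_S)\kappa_{T\cup R}(z)\,dz\Big)^2\,\Big|\,x_S\Big]\preceq2\Gamma^{|R|}\,\mathbf E[f^2\mid x_S].$$

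*Proof.* Suppressing $x_S$, the left side is $\iint f(z)f(z')k(z,z')\gamma(z,z')^{|R|}$, where
$$k(z,z')=\sum_{T\subseteq S}\kappa_T(z)\kappa_T(z')=\mathbf E_{a\sim Q}\Lambda_a(z)\Lambda_a(z')\ge0.$$
By (6), pairs with $|\gamma|>\Gamma$ contribute negligibly. Since $2|f(z)f(z')|\le f(z)^2+f(z')^2$, the other pairs contribute at most $\Gamma^{|R|}\iint f(z)^2k(z,z')$. Finally, $\int k(z,z')\,dz'=\mathbf E_{a\sim Q}\Lambda_a(z)L(a;x_S)\le2$ on the event (8). ∎

Each new neighbor therefore gains a factor $\Gamma$, while the whole sum over old neighbors costs only a factor 2. We now iterate.

**Lemma 3.4 (Elimination).** *Let $V=U\sqcup R$ have $v\le2M$ vertices. Let $X\subseteq V$, $J\subseteq U\setminus X$ and $|g(x_U)|\le e^{\ell^3/2}$. Let $\mathcal H$ be the family of graphs on $V$ in which*

* *every edge meets $X$, and*
* *every $r\in R$ is reached from $U$ by a path whose vertices other than $r$ lie in $X$.*

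*Then*
$$\sum_{H\in\mathcal H}\mathbf E\Big[\Big(\int g\,\kappa_H\,dx_X\Big)^2\,\Big|\,x_J\Big]\preceq\ell^{2v}\,\Gamma^{|R|}\,\mathbf E[g^2\mid x_J].$$

*Proof.* For each $H\in\mathcal H$, order $X$ so that every vertex of $R\cap X$ has an earlier neighbor. The *parent* of $r\in R$ is its earliest neighbor in $X$. There are at most $v^{2v}$ choices of order and parent map. Fix one of them.

Integrate out $X$ in this order. Call a vertex *active* if it has not been integrated out and either it lies in $U$ or its parent has been integrated out. When we reach $i$, its remaining neighbors are its children together with some set $T$ of other active vertices. The successive sets $T$ determine $H$. By Lemma 3.3, summing over $T$ multiplies the conditional second moment by at most $2\Gamma^{\#\text{children of }i}$. The product of these factors is at most $2^v\Gamma^{|R|}$, and $2v^2\le\ell^2$. ∎

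**Corollary 3.5.** *Let $V(H)=X\sqcup J$ with $v=v(H)\le M$. Suppose that $H[X]$ is connected, every edge meets $X$, and some edge meets $J$. Then $(\int\kappa_H\,dx_X)^2\preceq\ell^{5v}\Gamma^{|X|}$.*

*Proof.* Choose $b\in X$ with a neighbor in $J$. Integrating out $x_b$ produces $g=\psi(x_{N(b)})$, and Lemma 3.2 gives $\mathbf E[g^2\mid x_J]\preceq\ell^{3v}\Gamma^{1+|N(b)\cap X|}$. Apply Lemma 3.4 to $H-b$, with $U=J\cup N(b)$. ∎

### 3.3 Proof of Proposition 3.1

Starting the elimination at a single vertex gives a factor $\Gamma^{v-1}$. There are up to $n^v$ vertex sets, so we need one more factor of $1/n$. Fix a vertex set of size $v\le M$.

**Case 1) Some block of $H$ is not complete.** Choose nonadjacent vertices $a,b$ in that block. Let $X$ be the component of $a$ in $H-N[b]$, and let $Y\subseteq N(b)$ be the set of outside neighbors of $X$. Since $Y$ separates $a$ from $b$, we have $|Y|\ge2$. There are at most $\ell^v$ choices of $(a,b,X,Y,N(b))$. Fix one and integrate in three stages.

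1. Integrate out $X$, obtaining a function $f(x_Y)$. By Lemma 3.4 with $U=\{a\}$, the sum of $\|f\|_2^2$ over all choices of the edges meeting $X$ is $\preceq\ell^{2v}\Gamma^{|X|+|Y|-1}$.
2. Integrate out $b$, obtaining $g=f\psi(x_{N(b)})$. Lemma 3.2 with $j=|Y|\ge2$ gives $\|g\|_2^2\preceq\ell^{3v}\Gamma^{|N(b)|-|Y|+2}\|f\|_2^2$.
3. Integrate out everything else. Lemma 3.4 with $U=N(b)$ sums over all remaining edges and gives a factor $\ell^{2v}\Gamma^{v-|X|-|N(b)|-1}$.

The exponents of $\Gamma$ add up to $v$. These graphs therefore contribute $\preceq(4\ell^8\theta)^v$ to $\Sigma$.

**Case 2) $H$ is complete.** Let $\varphi_m(x_1)=\int\kappa_{K_m}\,dx_2\cdots dx_m$. For $4\le m\le M$, put $b=m-2$ and
$$f(y)=\prod_{i<j\le b}\kappa(y_i,y_j),\qquad h(x_1,x_2)=\int f(y)\prod_{i\le b}\kappa(x_1,y_i)\kappa(x_2,y_i)\,dy.$$
Then $\varphi_m=\int\kappa h\,dx_2$, so $\|\varphi_m\|_2^2\preceq2\|h\|_2^2$ by (9). Since $b\ge2$, Lemma 3.2 and (9) give
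$$\|h\|_2^2=\mathbf E\big[f(y)f(y')\psi(y,y')^2\big]\le\mathbf E\big[f(y)^2\Psi_{b,b}(y)\big]\preceq(16\ell^2)^b\,\Gamma^m.$$
Thus $\Phi(K_m)^2\le\|\varphi_m\|_2^2\preceq\ell^{4m}\Gamma^m$, and cliques with $v\ge4$ contribute $\preceq(4\ell^4\theta)^v$. Edges and triangles contribute $O(\Delta)$.

We also have $\|\varphi_2\|_2^2=\Phi(\text{wedge})$ and $\|\varphi_3\|_2^2=\Phi(\text{bowtie})$. As $\Delta\le1$, it follows that for all $2\le m\le M$,
$$\|\varphi_m\|_2^2\preceq\ell^{4m}\,\theta^{(m-3)_+}\,n^{1/2-m}.\tag{10}$$

**Case 3) All blocks are complete and $H$ has a cut vertex $c$.** Let $F_1,\dots,F_k$, with $k\ge2$, be the subgraphs induced by $c$ and one component of $H-c$. Let $f_i(x_c)$ be the integral of $\kappa_{F_i}$ over all its variables except $x_c$. Corollary 3.5 gives $f_i^2\preceq\ell^{5v(F_i)}\Gamma^{v(F_i)-1}$.

Either $F_i$ is a clique $K_{m_i}$, or it has a leaf block $K_{m_i}$ that avoids $c$. In the latter case, replace that block by the factor $\varphi_{m_i}$ at its cut vertex $c'$ and apply Lemma 3.4 with $U=\{c'\}$. In both cases,
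$$\|f_i\|_2^2\preceq\ell^{2v(F_i)}\,\Gamma^{v(F_i)-m_i}\,\|\varphi_{m_i}\|_2^2.$$
In $\Phi(H)^2\le\mathbf E[f_1^2]\,\mathbf E[f_2^2\cdots f_k^2]$, use this bound for $i=1,2$ and the pointwise bound for $i\ge3$. By (10),
$$n^v\Phi(H)^2\preceq\ell^{12v}\,\theta^{\,v+1-\min(m_1,3)-\min(m_2,3)}.$$
The exponent of $\theta$ is at least $\max(1,v-5)\ge v/6$, unless $H$ consists of two blocks with at most three vertices each. A graph with complete blocks is determined by a spanning tree and a partition of the edges of that tree, so there are at most $v^{2v}$ such graphs. The non-exceptional ones contribute $\preceq(4\ell^{14}\theta^{1/6})^v$.

The exceptions are the wedge, the bowtie, and the triangle with a pendant edge. The last satisfies $n^4\Phi^2\le n^4\|\varphi_2\|_2^2\|\varphi_3\|_2^2\le\Delta$. Summing the three cases over $v$ proves the proposition. ∎

## 4 Statistical Indistinguishability via Exploration

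The $\chi^2$-divergence in (1) equals $\sum_H\Phi(H)^2$, where $H$ runs over all nonempty edge sets. Rare latent configurations can make this sum enormous. We show that $\mathsf{KL}$ is controlled by its small connected terms alone.

**Proposition 4.1.** $\mathsf{KL}\le\Sigma+1/n$.

### 4.1 Proof of Theorem 1.3 Assuming Proposition 4.1

The upper bound is trivial if $\Delta>1$. Otherwise it follows from Propositions 3.1 and 4.1 and Pinsker's inequality.

For the lower bound, let $H$ be the graph attaining $\Delta$. Applying Corollary 3.5 to each component of $H-J$, and then (9), gives $\zeta_J\lesssim n^{|J|-v}$. By (4), $\mathbf{Var}\,\mathsf{SC}_H\lesssim n^v$ under both hypotheses. The squared difference of the means is $\Theta(n^v\Delta)$. Now (5) gives the lower bound, and Chebyshev's inequality gives the last assertion. ∎

### 4.2 Proof of Proposition 4.1

We need two facts about a single row, which are proved in Appendix A. In both, $m\le n$, and $x\sim\mu^m$ and $a\sim Q$ are independent.

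**Lemma 4.2.** *For every fixed $\phi:\Omega\to[-1,1]$,*
$$\mathbf E\Big|\sum_{T\subseteq[m],\,|T|>s_0}\chi_T(a)\int\phi(z)\kappa_T(z)\,dz\Big|\lesssim e^{-s_0}.$$

**Lemma 4.3.** $\mathbf P[L(a;x)<1/2]\le n^{-10}$.

By the chain rule, $\mathsf{KL}=\sum_{m\le n}\mathsf{KL}_m$. Here $\mathsf{KL}_m$ is the expected divergence from $Q$ of the row joining $m$ to $[m-1]$, given the graph on $[m-1]$. Fix $m$.

**Step 1: The Exploration Tree.** A *state* $\sigma=(X,H)$ consists of a connected graph $H$ with $m\in V(H)\subseteq[m]$ and a set $X\subseteq V(H)$ meeting every edge. Put
$$S=V(H)\setminus X,\qquad f_\sigma(x_S)=\int\kappa_H\,dx_X,\qquad\alpha(\sigma)=\mathbf E\Big[\mathbf E\big[f_\sigma\mid G[[m]\setminus X]\big]^2\Big].$$
A state is *closed* if $S=\emptyset$, *large* if $v(H)>M$, and *open* otherwise. The root has $X=\emptyset$ and $V(H)=\{m\}$.

Only open states have children. For an open state, let $i=\max S$. Each $T\subseteq[m]\setminus(X\cup\{i\})$ with $|T\setminus S|\le s_0$ gives a child $\sigma_T$, obtained by adding $i$ to $X$ and joining $i$ to $T$. At the root we omit $T=\emptyset$.

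The pair $(X,H)$ determines its own history, so no state occurs twice. The number of open states is $e^{o(\ell^3)}$, and each has $\|f_\sigma\|_\infty\le e^{o(\ell^3)}$.

**Step 2: Removing One Vertex.** Let $\sigma$ be open. Put $G'=G[[m]\setminus X]$ and $G''=G'-i$, and let $a$ be the row of $i$ in $G'$. Given $G''$, this row has density $\bar L(a)=\mathbf E[L(a;x)\mid G'']$ with respect to $Q$. Write $\bar f=\mathbf E[f_\sigma\mid G']$. Bayes' rule gives, for each fixed $a$,
$$\bar L\bar f=\mathbf E\Big[\int f_\sigma\Lambda_a(x_i)\,dx_i\,\Big|\,G''\Big]=A+B,\qquad A=\sum_{|T\setminus S|\le s_0}\chi_T(a)\,\mathbf E[f_{\sigma_T}\mid G''].\tag{11}$$
Let $\mathbf E'$ denote expectation with $a\sim Q$ independent of $G''$. Apply Lemma 4.2 to the vertices outside $S$, with $\phi$ proportional to $f_\sigma\Lambda_{a_{S\setminus i}}$. This gives $\mathbf E'|B|\le e^{-\ell^3+o(\ell^3)}$.

At the root, $\bar f=1$ and $\mathsf{KL}_m=\mathbf E'[\bar L\log\bar L-\bar L+1]$. Since $\bar L\le p^{-n}$, the integrand is at most
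$$\min\{(\bar L-1)^2,\ n\ell|\bar L-1|\}\le4(A-1)^2+2n\ell|B|.$$
Parseval's identity gives
$$\mathsf{KL}_m\le4\sum_{T\ne\emptyset}\alpha(\sigma_T)+e^{-\ell^3/2}.\tag{12}$$

At any other open state, $\alpha(\sigma)=\mathbf E'[\bar L\bar f^2]$. Let $\mathcal B_{X,i}=\{\bar L<1/4\}$. On this event, the posterior probability of $L(a;x)<1/2$ given $G''$ is at least $1/2$. Lemma 4.3 therefore gives
$$\mathbf P[\mathcal B_{X,i}]=\mathbf E'[\bar L\mathbf 1_{\mathcal B_{X,i}}]\le n^{-10}.\tag{13}$$
Off this event, we use (11) and $\bar fA\le\frac12\bar L\bar f^2+\frac12A^2/\bar L$ to get $\bar L\bar f^2\le4A^2+2\|f_\sigma\|_\infty|B|$. On the event, which is determined by $G'$, we use Jensen's inequality. Together with Parseval's identity, this yields
$$\alpha(\sigma)\le4\sum_T\alpha(\sigma_T)+\mathbf E[f_\sigma^2\mathbf 1_{\mathcal B_{X,i}}]+e^{-\ell^3/2}.\tag{14}$$
Substitute (14) into (12) down the whole tree. A state receives weight $4^{|X|}\le4^M$, and the terms $e^{-\ell^3/2}$ sum to at most $n^{-3}$. Three kinds of terms remain.

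**Step 3: Large States.** Use $\alpha(\sigma)\le\|f_\sigma\|_2^2$. By Lemma 3.4 with $U=\{m\}$, the open states on $v$ vertices satisfy $\sum\|f_\sigma\|_2^2\preceq2^v\ell^{2v}\theta^{v-1}$. By Lemma 3.3, passing to all children with $t$ new vertices multiplies this by at most $2\theta^t$. A large child has $v+t>M$. The total contribution is therefore $\preceq4^M\ell^{3M}\theta^M\le n^{-40}$.

**Step 4: Small Denominators.** Fix $X\ni m$ and let $Y_X=\sum f_\sigma^2$, summed over the open states with this $X$. Let $J$ be disjoint from $X$, with $|J|\le M$. Apply Lemma 3.4 with $U=\{m\}\cup J$ and $g=1$, and sum over the vertices of the state outside $X\cup J$:
$$\mathbf E[Y_X\mid x_J]\preceq\sum_{t\ge0}n^t\ell^{4M}\Gamma^{|X|-1+t}\le n^{3/2-|X|}.$$
Use this first with $J$ equal to the set $S$ of each state, and then with $J=\emptyset$:
$$\mathbf EY_X^2=\sum_\sigma\mathbf E\big[f_\sigma^2\,\mathbf E[Y_X\mid x_S]\big]\preceq n^{3-2|X|}.$$
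There are at most $n^k$ pairs $(X,i)$ with $|X|=k$. By (13) and Cauchy–Schwarz,
$$4^M\sum_{X,i}\mathbf E[Y_X\mathbf 1_{\mathcal B_{X,i}}]\lesssim M4^Mn^{-7/2}=o(n^{-3}).$$

**Step 5: Closed States.** A closed state has $2\le v(H)\le M$, weight $4^{v(H)}$, and $\alpha(\sigma)=\Phi(H)^2$. A given graph $H$ occurs only when $m$ is its largest vertex. Summing over $m$ proves the proposition. ∎

## 5 Optimal Tests for Symmetric Norms

We now prove Theorem 1.5. Let $g=\mathbf 1[\|z\|\le\tau]/p$, with Fourier coefficients $\hat g(v)=\int g(z)e^{-i\pi v\cdot z}$ for $v\in\mathbb Z^d$. Then
$$\hat\kappa(0)=0,\qquad\hat\kappa(v)=\sqrt{\tfrac p{1-p}}\,\hat g(v)\quad(v\ne0),\qquad\sum_v\hat\kappa(v)^2=1,\qquad\Phi_k=\sum_v\hat\kappa(v)^k.$$
By translation invariance, the edge and wedge densities vanish and $\Phi(\text{bowtie})=\Phi_3^2$. Hence $\Delta\to0$ exactly when $n^3\Phi_3^2\to0$.

### 5.1 Performance of Triangles and 4-Cycles

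**Lemma 5.1.** *Consider a translation-invariant model of density $p$. The signed 4-cycle count succeeds if $n^2\Phi_4\to\infty$. The signed triangle count succeeds if $n^3\Phi_3^2\to\infty$ and $n^2\Phi_4\le np$.*

*Proof.* Copies sharing one vertex are uncorrelated, so only sets with $|J|\ge2$ matter in (4). We have $|\gamma|\le1$, $\hat\kappa^2\le2p$, and $\omega=1+c\kappa$ with $c^2\le1/p$.

For $C_4$, an opposite pair has $\zeta_J=\mathbf E\gamma^4\le\Phi_4$, and an adjacent pair has $\zeta_J\le p^{-1}\sum\hat\kappa^6\le2\Phi_4$. A triple has $\zeta_J=\mathbf E[(\omega*\omega)\gamma^2]\le\Phi_4/p$, and the full set has $\zeta_J=1+c^4\Phi_4$. For $C_3$, a pair has $\zeta_J\le\Phi_4/p$, and the full set has $\zeta_J=1+c^3\Phi_3$. Since $np\ge1$,
$$\mathbf{Var}\,\mathsf{SC}_{C_4}\lesssim n^4+n^6\Phi_4,\qquad\mathbf{Var}\,\mathsf{SC}_{C_3}\lesssim n^3+n^3p^{-3/2}|\Phi_3|+n^4\Phi_4/p.$$
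Under the stated conditions, these are $o(n^8\Phi_4^2)$ and $o(n^6\Phi_3^2)$ respectively. ∎

Part 1 of Theorem 1.5 follows: use 4-cycles if $n^2\Phi_4\ge\min(np,n^3\Phi_3^2)$, and triangles otherwise.

### 5.2 Marginals of the Ball

We repeatedly use Prékopa's theorem [Pré73], which says that marginals of log-concave functions are log-concave. In particular, the marginal $g_m$ of $g$ on $m$ coordinates is log-concave on $[-1,1]^m$. The relative entropy of $g$ is $\log(1/p)\le\ell$. Superadditivity of relative entropy and Pinsker's inequality give
$$\|g_m-1\|_1^2\le2\ell/\lfloor d/m\rfloor.\tag{15}$$
The function $\nu=g_1$ is even and nonincreasing on $[0,1]$. Put $u=\nu(0)-\nu$ and $\lambda=\nu(0)-1=\int u$.

**Lemma 5.2.** *We have $\lambda\ge(\log2)/d$ and $\hat\nu(1)\ge\frac12\|\nu-1\|_1\gtrsim\min(\lambda,1)$. In particular, $\lambda\lesssim\sqrt{\ell/d}$ when $d\ge C\ell$.*

*Proof.* The projection of the ball onto a coordinate hyperplane has measure $p\nu(0)$. The Loomis–Whitney inequality gives $p^{d-1}\le(p\nu(0))^d$, which proves the first claim.

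Let $\delta=\|\nu-1\|_1$, and let $\nu-1$ change sign at $t\in(0,1)$. Apply Chebyshev's integral inequality to $\nu-1$ and $\cos(\pi\,\cdot)$ on $[0,t]$ and on $[t,1]$. This gives $\hat\nu(1)\ge\frac\delta2\cdot\frac{\sin\pi t}{\pi t(1-t)}\ge\frac\delta2$.

Finally, monotonicity gives $\nu(1/4)\le1+4\delta$ and $\nu(1/2)\ge1-2\delta$. For $\delta\le1/4$, log-concavity then gives $\nu(0)\le\nu(1/4)^2/\nu(1/2)\le1+C\delta$. ∎

Only the first claim used $p\le1/2$.

**Lemma 5.3.** *Let $d\ge n^{\eta/2}$ and $1\le j\le2\ell$. Then $\sum_{|\operatorname{supp}v|=j}\hat g(v)^2\le(C\ell)^j$.*

*Proof.* Let $m=\lfloor cd/\ell\rfloor$ with $c$ small. By (15), $\mathbf P[g_m\ge1/2]\ge0.99$ and $\mathbf P[g_m\ge2]\le0.01$. The function $t\mapsto\mathbf P[g_m\ge e^t]$ is log-concave by Prékopa's theorem. Hence $\mathbf P[g_m\ge2\cdot4^i]\le99^{-i}$ for all $i\ge0$, and $\mathbf Eg_m^2\le C$.

Put $w_j=\sum_{\operatorname{supp}v=[j]}\hat g(v)^2$. Then $\binom mjw_j\le\mathbf Eg_m^2$, so $\binom djw_j\le C(2d/m)^j$. ∎

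### 5.3 Verifying the Hypotheses

**Lemma 5.4.** *If $d\ge n^{\eta/2}$ and $2\le k\le d/\ell^4$, then $\|\gamma\|_k\lesssim\sqrt{k\Phi_4}+kp\ell^2/d$.*

*Proof.* Let $e_v$ be the average of $\prod_s\cos(\pi v_sz_s)$ over all permutations of the coordinates of $z$. By symmetry, $\gamma=\sum_v\hat\kappa(v)^2e_v$. We claim that for $1\le i\le j=|\operatorname{supp}v|$,
$$\|e_v\|_k\le(Cik/d)^{i/2}.\tag{16}$$

We use a variant of Hoeffding's averaging device [Hoe63]. A product $Y$ of $s$ nonconstant cosines in distinct coordinates is centered. It satisfies $\|Y\|_r\le2^{-s/r}\le\sqrt{r/s}$ for all $r\ge2$, so it is subgaussian with variance proxy $O(1/s)$.

Split the support of $v$ into $i$ groups, each of size at least $j/(2i)$. For each group, average $\lfloor d/j\rfloor$ copies of its cosine product, using disjoint coordinates throughout. The $i$ averages are independent and have variance proxy $O(i/d)$, so their product satisfies the bound (16). Symmetrizing this product gives $e_v$, which proves the claim.

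Let $j_0=\lceil\ell\rceil$. By (16) and Lemma 5.3, the terms with $|\operatorname{supp}v|\ge2$ have total $L^k$ norm at most
$$\sum_{j=2}^{j_0}p\,(C\ell^2jk/d)^{j/2}+(Cj_0k/d)^{j_0/2}\lesssim p\ell^2k/d.$$
The other terms form a sum of $d$ independent centered variables. Each is bounded by $Cp\ell/d$, and their total variance is at most $\Phi_4$. Bernstein's inequality completes the proof. ∎

**Lemma 5.5.** *If $d\ge n^{\eta/2}$, then (H2) holds.*

*Proof.* Let $X,Y\in\mathbb T^d$ be independent, with densities at most $e^{\ell^8}$. It suffices to show that $\mathbf P[\|X-Y\|\le\tau]\le3p$.

Reveal the coordinates in order. Let $\alpha_s,\beta_s$ be the conditional densities of $X_s,Y_s$, and put $\epsilon_s=2-\int\sqrt{\alpha_s}-\int\sqrt{\beta_s}$. The product $\prod_s\big(\alpha_s(X_s)^{-1/2}/\int\sqrt{\alpha_s}\big)$ has mean one, and $\prod_s\alpha_s(X_s)\le e^{\ell^8}$. The same holds for $Y$. It follows that $\mathbf E\exp(\sum_s\epsilon_s)\le e^{\ell^8}$.

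The conditional density of $X_s-Y_s$ at any point $t$ is
$$\int\alpha_s(y+t)\beta_s(y)\,dy\ge\Big(\int\sqrt{\alpha_s(y+t)\beta_s(y)}\,dy\Big)^2\ge1-\big\|\sqrt{\alpha_s(\cdot+t)}-\sqrt{\beta_s}\big\|_2^2\ge1-4\epsilon_s.$$
Using extra randomness, we can therefore mark $s$ as *clean* with conditional probability $(1-4\epsilon_s)_+$, in such a way that $X_s-Y_s$ is uniform given the past and this mark. The clean differences form an initial segment of an i.i.d. uniform sequence.

The number $D$ of other coordinates satisfies $\mathbf E[(5/4)^De^{-\sum\epsilon_s}]\le1$. By Cauchy–Schwarz, $\mathbf E(5/4)^{D/2}\le e^{\ell^8/2}$, so $\mathbf P[D>20\ell^8]\le p$.

Setting coordinates to zero cannot increase a symmetric norm. Hence $\mathbf P[\|X-Y\|\le\tau]\le p+p'$, where $p'$ is the measure of the central coordinate section of the ball of codimension $\lceil20\ell^8\rceil$. Lemma 5.2, applied to successive sections, gives $p'\le p(1+C\sqrt{\ell/d})^{\lceil20\ell^8\rceil}\le2p$. ∎

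### 5.4 Four-Cycles Succeed in Low Dimension

The next lemma shows that failure of the 4-cycle test forces the term $kp\ell^2/d$ in Lemma 5.4 to be small.

**Lemma 5.6.** *For every symmetric norm and every $d\le n^4$, we have $\Phi_4\gtrsim p^2/(d^2\ell^{12})$.*

*Proof.* Put $\beta=1/(4d)$. We first find $b\in[\beta,1]$ with
$$u(1-b)\gtrsim1/(\ell^3\sqrt{db}).\tag{17}$$
Let $y$ be uniform on $[0,1-\beta]^d$, with decreasing rearrangement $y^*$. Let $h_i=\sqrt i/d$, and define
$$P(s)=\mathbf P\big[\|(y^*-sh)_+\|\le\tau\big].$$
Since $y^*$ is uniform on a simplex, $P$ is log-concave. Also, $p\le P(0)\le4p/3\le2/3$.

Let $w(t)=C\ell\sqrt{(1-t)/d}$. By Chernoff bounds, with probability at least $1-n^{-100}$, every $i$ satisfies
$$|y_i^*-\mathbf Ey_i^*|\le C\ell h_i\qquad\text{and}\qquad h_i\le w(y_i^*).$$
Some $y$ with these properties lies in the ball, so $P(2C\ell)\ge1-n^{-100}$. For $s=n^{-20}$, log-concavity now gives
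$$P(s)-P(0)\gtrsim ps/\ell.\tag{18}$$

For an upper bound, apply $T(t)=(t-sw(t))_+$ to each coordinate. Then $P(s)\le\mathbf P[\|T(y)\|\le\tau]+n^{-100}$. We apply $T$ to one coordinate at a time. Given the other coordinates, let $\rho$ be the largest value in $[0,1]$ that keeps the point in the ball, or $-\infty$ if there is none. The conditional probability gained is at most $2sw(\rho)\mathbf 1[0\le\rho<1-\beta]$.

Since $|w|,|w'|\lesssim\ell$ on $[0,1-\beta]$, the other coordinates remain within total variation $O(d\ell s)$ of their original law. That law has density at most $4/3$ on the unit cube. Under the uniform law on the cube, $\mathbf P[0\le\rho<1-b]=p\,u(1-b)$. Splitting the values of $1-\rho$ dyadically gives
$$P(s)-P(0)\lesssim ps\ell\sum_{b=2^i\beta\le1}\sqrt{db}\;u(1-b)+d^2\ell^2s^2+n^{-100}.$$
The sum has $O(\ell)$ terms, so comparison with (18) proves (17).

Write $\delta=u(1-b)$. If $\lambda\ge\delta/2$, Lemma 5.2 gives $\hat\nu(1)^4\gtrsim\ell^{-12}d^{-2}$. Otherwise, $1-\nu=u-\lambda\ge\delta/2$ on $I=\{|t|\ge1-b\}$. The Fourier coefficients of $\mathbf 1_I$ are at most $\min(b,1/|k|)$ in absolute value, so Hölder's inequality gives
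$$\delta b/2\le\langle1-\nu,\mathbf 1_I\rangle\lesssim b^{1/4}\Big(\sum_{k\ne0}\hat\nu(k)^4\Big)^{1/4}.$$
In both cases, $\sum_{k\ne0}\hat\nu(k)^4\gtrsim\ell^{-12}d^{-3}$. Finally, $\Phi_4\ge p^2d\sum_{k\ne0}\hat\nu(k)^4$. ∎

*Proof of Theorem 1.5, part 2.* Suppose that $n^2\Phi_4\le\ell^{-2K-30}$. Then $d\ge np\ell^{K+8}$, by Lemma 5.6 if $d\le n^4$ and trivially otherwise. Lemmas 5.4 and 5.5 give (H1) and (H2). Since $\Delta\to0$, Theorem 1.3 applies. ∎

## 6 The Phase Diagram of the $L_q$ Model

It remains to estimate the two cycle densities. Put $\bar q=\min(q,d)$.

**Proposition 6.1.** *Uniformly over $q\in[1,\infty]$ and $n^{\eta/2}\le d\le n^4$,*
$$\Phi_4=\tilde\Theta\Big(\frac{p^2}{d\bar q}\Big),\qquad\Phi_3=\tilde\Theta\Big(\frac{p^{3/2}}{\sqrt{d\bar q^3}}\Big)\pm\tilde O\Big(\frac{p^{3/2}}{d\bar q}\Big).$$

We will also use a consequence of symmetry. A frequency with $j$ nonzero coordinates has at least $2^j\binom dj$ images under signed permutations. Hence
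$$\hat\kappa(v)^2\le\Big[2^j\binom dj\Big]^{-1}.\tag{19}$$

### 6.1 Proof of Theorem 1.6 Assuming Proposition 6.1

We check the conditions of Theorem 1.5. If $d>n^4$, then (19) gives $\Phi_3^2,\Phi_4\le1/d$. If $d<n^{\eta/2}$, Lemma 5.6 gives $n^2\Phi_4\to\infty$. In the remaining range,
$$n^2\Phi_4=\tilde\Theta\big((np)^2/(d\bar q)\big),\qquad n^3\Phi_3^2=\tilde O\big((np)^3/(d\bar q^3)\big).$$
Both quantities are small enough when $d\ge d_*\ell^C$.

Now let $d\le d_*\ell^{-C}$. If $q\ge\sqrt{np}$ or $d\le np$, then $n^2\Phi_4\to\infty$. Otherwise $q\le\sqrt d$, so the first term of $\Phi_3$ dominates and $n^3\Phi_3^2\to\infty$. ∎

### 6.2 Proof of Proposition 6.1

**Step 1: Upper Bounds on Fourier Coefficients.** By (19), there is a constant $j_1$ such that frequencies with more than $j_1$ nonzero coordinates contribute at most $n^{-100}$ to $\Phi_3$ and $\Phi_4$. Let $j\le j_1$ and $b=\min(1,C\ell/\bar q)$, with $C$ large. We claim that replacing a coordinate $|z_i|<1-b$ by zero changes $g_j$ by at most $n^{-100}$.

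For $q=\infty$, this holds because $\tau=p^{1/d}\ge1-b$. For finite $q$, let $Z$ be a sum of $q$-th powers of $d-j$ independent uniform variables on $[0,1]$, and put $\delta=(1-b)^q$. The change is at most $p^{-1}\sup_s\mathbf P[s-\delta<Z\le s]$. If $s\le\sqrt\delta$, this probability is at most $(1-b)^{(d-j)/2}$. If $s>\sqrt\delta$, it is at most $d\sqrt\delta$, because scaling gives $\mathbf P[Z\le ts]\ge t^d\,\mathbf P[Z\le s]$ for $0\le t\le1$. This proves the claim.

Let $\operatorname{supp}v=[j]$. In $\hat g(v)=\int g_j\prod_i\cos(\pi v_iz_i)$, we may now replace each cosine on $\{|z_i|<1-b\}$ by its average there, at a cost of $O(n^{-100})$. The modified cosines are centered and have squared norm at most $2b$. Lemma 5.3 and Cauchy–Schwarz give
$$|\hat g(v)|\le\sqrt{w_j(2b)^j}+O(n^{-100})=\tilde O\big((d\bar q)^{-j/2}\big)+O(n^{-100}).\tag{20}$$
Using Lemma 5.3 again, we obtain the upper bound on $\Phi_4$, as well as
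$$\Phi_3=\Big(\frac p{1-p}\Big)^{3/2}d\sum_{k\ne0}\hat\nu(k)^3\pm\tilde O\Big(\frac{p^{3/2}}{d\bar q}\Big).\tag{21}$$

**Step 2: The Size of $\lambda$.** We show that $\lambda=\tilde\Theta((d\bar q)^{-1/2})$. The upper bound follows from (20) and Lemma 5.2. For $q>d/\ell^2$, the lower bound follows from $\lambda\gtrsim1/d$.

Let $q\le d/\ell^2$. Define $Z$ as above with $j=1$, and let $F(r)=\mathbf P[Z\le r^q]$, which is log-concave in $r$. We have $1/n\le F(\tau)=p\nu(0)\le2/3$ and $\mathbf EZ\asymp d/q$.

The lower tail of a sum of nonnegative variables is subgaussian, which gives $\tau^q\ge\mathbf EZ-\sqrt{2\ell d/q}$. Chebyshev's inequality gives $F(r_1)\ge5/6$ for $r_1^q=\mathbf EZ+C\sqrt{d/q}$. Hence $\tau^q\asymp d/q$ and $0<r_1/\tau-1\lesssim\sqrt{\ell/(dq)}$. For $t\in[0,1]$ and $r=(\tau^q-t^q)^{1/q}$, concavity of $\log F$ gives
$$\log\frac{\nu(0)}{\nu(t)}=\log\frac{F(\tau)}{F(r)}\gtrsim\frac{\tau-r}{r_1-\tau}\gtrsim t^q\sqrt{\frac q{\ell d}}.$$
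Thus $u(t)\gtrsim t^q\sqrt{q/(\ell d)}$, and integration gives $\lambda\gtrsim(\ell dq)^{-1/2}$.

**Step 3: Four-Cycles.** Suppose that $b\le1/4$. By Step 1, $u\le n^{-100}$ on $\{|t|<1-b\}$. For $1\le k\le1/(4b)$, we have $(-1)^k\cos\pi kt\ge0.7$ on the complement of this set, so $|\hat\nu(k)|\ge\lambda/2$. If $b>1/4$, we use $\hat\nu(1)\gtrsim\lambda$ instead. Either way, $\Phi_4\gtrsim p^2d\lambda^4/b=\tilde\Omega(p^2/(d\bar q))$.

**Step 4: Triangles.** We have $\sum_{k\ne0}\hat\nu(k)^3=\lambda^3-(u*u*u)(0)$, and $u\ge0$. By (21) and Step 2, it suffices to show that
$$(u*u*u)(0)\le\big(\tfrac{14}{15}+o(1)\big)\lambda^3.\tag{22}$$

The function $U=\log(\nu(0)/\nu)$ is convex on $[0,1]$. By (15) and Lemma 5.2, $U(0.95)=o(1)$. Let $\tilde U$ agree with $U$ on $[0,0.9]$ and follow a tangent line afterwards. Then $\tilde U\le2U(0.95)=o(1)$, so, uniformly on $[0,1]$,
$$u=(1+o(1))\big[\tilde U+(1-e^{-(U-\tilde U)})\big].$$
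View these as even functions on the circle. By convexity, $\tilde U$ is a nonnegative mixture of tents centered at $1$, of half-width at most $1$. The second summand is nondecreasing and vanishes on $[0,0.9]$. It is therefore a nonnegative mixture of boxes centered at $1$, of half-width at most $0.1$.

By trilinearity, it suffices to treat three such tents or boxes, normalized to be the densities of $1+T_1$, $1+T_2$ and $1+T_3$. Their convolution at zero equals $4f(1)$, where $f$ is the Lebesgue density of the independent sum $T_1+T_2+T_3$.

If all half-widths are at most $0.2$, then $f(1)=0$. Otherwise the widest variable, say $T_1$, has a tent density of half-width $1/h$, where $1\le h<5$. In the convex order, $h(T_2+T_3)$ is dominated by the sum $S$ of four independent uniform variables on $[-\frac12,\frac12]$. Hence
$$f(1)=h\,\mathbf E\big(1-|h-h(T_2+T_3)|\big)_+\le h\,\mathbf E\big(S-(h-1)\big)_+.$$
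The function $y\mapsto\mathbf E(S-y)_+$ is log-concave, with value $7/30$ and slope $-1/2$ at zero. Therefore $4f(1)\le\frac{14}{15}he^{-15(h-1)/7}\le\frac{14}{15}$, which proves (22). ∎

## 7 Discussion

Theorem 1.3 reduces statistical lower bounds for latent space graphs to the moments of one codegree and the densities of four small graphs. It also locates possible statistical-computational gaps: for constant $p$, they can occur only where (H1) fails. For symmetric norms, the second moment of $\gamma$ controls all the relevant higher moments, and this is why no gap appears. Whether norms without permutation symmetry can produce a gap is not settled here.

Our results have three limitations. We lose a polylogarithmic factor at the 4-cycle threshold and make no attempt to optimize it. We require polynomial average degree, which the proofs of (8) and Lemma 4.3 use in an essential way. Finally, we do not know whether (H2) can be dropped for sparse graphs.

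## References

* [BB24] K. Bangachev and G. Bresler. Detection of $L_\infty$ geometry in random geometric graphs: suboptimality of triangles and cluster expansion. COLT 2024. arXiv:2310.14501.
* [BB25] K. Bangachev and G. Bresler. Graph quasirandomness for hypothesis testing of stochastic block models. arXiv:2504.17202.
* [BBN20] M. Brennan, G. Bresler and D. Nagaraj. Phase transitions for detecting latent geometry in random graphs. arXiv:1910.14167.
* [BCCZ19] C. Borgs, J. Chayes, H. Cohn and Y. Zhao. An $L^p$ theory of sparse graph convergence I. *Trans. Amer. Math. Soc.*, 2019.
* [BDER16] S. Bubeck, J. Ding, R. Eldan and M. Rácz. Testing for high-dimensional geometry in random graphs. *Random Structures & Algorithms*, 2016.
* [BGPS25] S. Baguley, A. Göbel, M. Pappik and L. Schiller. Testing thresholds and spectral properties of high-dimensional random toroidal graphs via Edgeworth-style expansions. COLT 2025. arXiv:2502.18346.
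* [CGW89] F. Chung, R. Graham and R. Wilson. Quasi-random graphs. *Combinatorica*, 1989.
* [DMS+26a] H. Du, C. Mao, N. Sun, Y. Wu and J. Xu. Resolution of the detection threshold conjecture for random geometric graphs in the $d>n$ regime. arXiv:2607.02013.
* [DMS+26b] H. Du, C. Mao, N. Sun, Y. Wu and J. Xu. Sharp detection thresholds for random geometric graphs with polynomial average degrees. arXiv:2610.08517.
* [GLZ00] E. Giné, R. Latała and J. Zinn. Exponential and moment inequalities for U-statistics. *High Dimensional Probability II*, 2000.
* [HL26] D. Huang and S. Li. Detecting random geometric graphs with general kernel. arXiv:2610.12765.
* [HMS26] Z. Hunter, A. Milojević and B. Sudakov. Distinguishability threshold for random geometric graphs. arXiv:2607.22480.
* [Hoe63] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.*, 1963.
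* [LMSY22] S. Liu, S. Mohanty, T. Schramm and E. Yang. Testing thresholds for high-dimensional sparse random geometric graphs. STOC 2022.
* [LR23] S. Liu and M. Rácz. A probabilistic view of latent space graphs and phase transitions. *Bernoulli*, 2023.
* [Luo26] C. Luo. Counterexamples to the Mao–Wu–Xu spectral conjecture and a three-scale boundary for spherical random graphs. arXiv:2609.11662.
* [MWX26] C. Mao, Y. Wu and J. Xu. Random geometric graphs with smooth kernels: sharp detection threshold and a spectral conjecture. arXiv:2602.14998.
* [Pré73] A. Prékopa. On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)*, 1973.

## A Omitted Proofs from Section 4

### A.1 Proof of Lemma 4.2

Let $D(z)=\int\kappa(z,x)\,dx$. By (2), $\mathbf ED^{2k}=\mathbf E\psi(x_1,\dots,x_{2k})\le\|\gamma\|_{2k}^k$. In other words,
$$\|D^2\|_k\le\|\gamma\|_{2k}.\tag{23}$$
In particular, $\mu(D^2>p)\le e^{-\ell^8}$. For every $z$, we have $\mathbf E\Lambda_a(z)=1$, and the terms of $\Lambda_a(z)$ with $|T|\le s_0$ have total absolute value $e^{O(\ell^4)}$. The set $\{D^2>p\}$ therefore contributes negligibly, and we may assume that $\phi$ vanishes on it. Elsewhere, $\int W(z,\cdot)\le2p$ and $\int|\kappa(z,\cdot)|\le5\sqrt p$.

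For complex $w$, put $F(w)=\int\phi(z)\prod_j(1+w\chi(a_j)\kappa(z,x_j))\,dz$. The sum in the lemma equals
$$\frac1{2\pi i}\oint_{|w|=e}\frac{F(w)\,dw}{w^{s_0+1}(w-1)}.$$
It thus suffices to prove $\mathbf E|F(w)|\lesssim1$ for $|w|=e$.

Let $|a|$ be the number of ones in $a$. Bounding each factor by the triangle inequality gives $\mathbf E[2^{|a|}|F|]\le(1+Cp)^n$. For a large constant $C'$, the rows with $|a|>C'np$ therefore contribute at most 1 to $\mathbf E|F|$. For the other rows,
$$\mathbf E\big[|F|^2\mathbf 1_{|a|\le C'np}\big]\le\iint|\phi(z)\phi(z')|\;\mathbf E_a\Big[\mathbf 1_{|a|\le C'np}\prod_j|h(a_j)|\Big]\,dz\,dz',$$
where $h=1+\chi\cdot(wD(z)+\bar wD(z'))+e^2\chi^2\gamma(z,z')$.

We bound the inner expectation in two ways. Put $\xi=|\gamma(z,z')|+D(z)^2+D(z')^2$. Since $\mathbf E|1+\chi b|\le\sqrt{1+|b|^2}$ for complex $b$, we have $\mathbf E|h(a_j)|\le1+C\xi$. This gives the bound $e^{Cn\xi}$. On the support of $\phi$, we also have $|h(1)|\le C/p^2$ and $|h(0)|\le1+Cp$. This gives the bound $e^{Cnp\ell}$.

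Take $k=\lceil2Cnp\ell\rceil$. Markov's inequality for a Poisson variable shows that $\min(e^y,e^{k/2})\le2\sum_{j\le k}y^j/j!$ for all $y\ge0$. By (H1) and (23), $\|\xi\|_j\le6j/(n\ell^K)$ for $j\le k$. The double integral is therefore at most $2\sum_{j\le k}(6Cj\ell^{-K})^j/j!\le4$. ∎

### A.2 Proof of Lemma 4.3

We use a crude moment bound for degenerate U-statistics, in the spirit of [GLZ00]. We include a proof because the order of our statistic grows with $n$.

**Claim A.1.** *Let $\xi_1,\dots,\xi_m$ be i.i.d. Let $g(\xi_1,\dots,\xi_s)$ be bounded, symmetric, and centered in each argument. Suppose that for each $0\le j\le s$,*
$$m^{s-j}\,\mathbf E[g^2\mid\xi_1,\dots,\xi_j]\le b^2$$
*with probability at least $1-\delta$. Then, for even $r$,*
$$\mathbf E\Big(\sum_{|S|=s}g(\xi_S)\Big)^r\le\big((rs)^sb\big)^r+r\delta\big(m^s\|g\|_\infty\big)^r.$$

*Proof.* A tuple $(S_1,\dots,S_r)$ contributes only if every index in its union occurs at least twice. Assign each index to the last two factors containing it, which we call its *owners*. In all earlier factors, call it *frozen*. Suppose that factor $c$ owns $t_c$ indices.

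Multiply factor $c$ by the indicator that its second moment, given its frozen variables, is at most $b^2m^{-t_c}$. Summed over all tuples, the error this introduces is at most the second term of the claim.

Now take absolute values and integrate the indices in increasing order of their earlier owner. When an index is reached, each factor in which it is frozen has already been replaced by its $L^2$ norm in all its owned variables. We bound that norm by the constant $bm^{-t_c/2}$. Only the two owners still depend on the index, and we apply Cauchy–Schwarz to them.

A tuple whose union has size $k$ thus contributes at most $b^rm^{-k}$, because $\sum_ct_c=2k$. There are at most $(rs)^{rs}$ patterns of coincidences among the indices, and a pattern with $k$ classes has at most $m^k$ labelings. ∎

Write $L-1=\sum_{s\ge1}L_s$, where $L_s=\sum_{|T|=s}\chi_T(a)\psi(x_T)$. We treat three ranges of $s$.

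**Case 1) $s>s_0$.** By Lemma 4.2, the sum of these terms has $L^1$ norm $O(e^{-\ell^3})$.

**Case 2) $M<s\le s_0$.** The terms are orthogonal, and $\mathbf EL_s^2=\binom ms\mathbf E\gamma^s\le\theta^s$. Their sum has second moment at most $\theta^M\le n^{-49}$.

**Case 3) $s\le M$.** Apply Claim A.1 with $\xi_j=(x_j,a_j)$ and $g=\chi_{[s]}(a)\psi(x_{[s]})$. For $j=0$, we have $m^s\mathbf Eg^2\le\theta^s$. For $j\ge1$, Lemma 3.2 gives, except with probability $2e^{-\ell^5}$,
$$m^{s-j}\,\mathbf E[g^2\mid\xi_1,\dots,\xi_j]\le n^{s-j}p^{-j}\Psi_{j,s-j}\le(8\ell^2)^sn^{-\eta}\le\ell^{-96s}.$$
Take $b=\ell^{-48s}$ and an even $r\in[\ell,\ell+2]$. The claim gives $\|L_s\|_r\le2\ell^{-46s}$, so $\mathbf P[|L_s|>\ell^{-s}]\le\ell^{-44\ell}$.

Markov's inequality in the first two cases and a union bound in the third show that $|L-1|\le1/2$ with probability at least $1-n^{-10}$. ∎
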